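\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\mathit{df}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Computing the divergence of spectral estimators by the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Risk estimation for low rank matrix denoising relies on a formula for the divergence of a map that applies a scalar function $f$ to the singular values of a matrix. Mazumder and Weng (2019) proved this formula for arbitrary matrices, allowing $f$ to have kinks at simple singular values, by means of Shapiro's theorem on symmetric matrix functions. We give a short elementary proof of their theorem in full. For odd polynomials the formula is the product rule. Any other $f$ differs from an odd polynomial by a remainder that contributes only at its kinks. No differentiability theorem for matrix functions is used, and no singular vector is differentiated. The argument also yields a closed formula for kinks at repeated singular values. Separately, we recover their degrees of freedom formulas from a single integration by parts.
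\end{abstract}

\section{Introduction}

Suppose that we observe $\mathbf y=\boldsymbol\mu+\boldsymbol\epsilon$ with $\boldsymbol\epsilon\sim N(\mathbf 0,\tau^2I_N)$. The risk of an estimator $\hat{\boldsymbol\mu}$ is linked to its residual sum of squares through its degrees of freedom \cite{efron}:
\[
\E\|\hat{\boldsymbol\mu}-\boldsymbol\mu\|_2^2=\E\|\hat{\boldsymbol\mu}-\mathbf y\|_2^2-N\tau^2+2\tau^2\df(\hat{\boldsymbol\mu}),
\qquad
\df(\hat{\boldsymbol\mu})=\tau^{-2}\,\E\langle\hat{\boldsymbol\mu},\boldsymbol\epsilon\rangle .
\]
Under weak differentiability and integrability assumptions, Stein's lemma \cite{stein} identifies $\df$ with the mean of the divergence $\sum_i\partial\hat\mu_i/\partial y_i$. A formula for the divergence then gives an unbiased estimate of the risk.

When the observation is a matrix, the usual estimators keep its singular vectors and modify its singular values. Cand\`es, Sing-Long and Trzasko \cite{cst} found their divergence by differentiating the singular value decomposition (SVD) at full rank matrices with distinct singular values. For smooth shrinkage functions they extended the expression to all matrices by continuity. Related calculations appear in \cite{deledalle,mukherjee}, and the formula remains in current use \cite{yang}. The main theorem of Mazumder and Weng \cite{mw} holds at every matrix and asks only for derivatives at its singular values, one-sided derivatives being enough at the simple ones. Their proof embeds the matrix in a larger symmetric one, applies a theorem of Shapiro \cite{shapiro}, and evaluates traces over all pairs of eigenspaces. One may instead start from the derivative formulas for rectangular matrices due to Noferini \cite{noferini} or to Ding, Sun, Sun and Toh \cite{dsst}. The trace is then easier to evaluate, but the work has moved into the proof of the derivative formula.

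Each of these routes determines the entire derivative of the matrix map in order to obtain one number, its trace. We verify the formula for that number directly. This paper makes three contributions.
\begin{itemize}
\item[(i)] We prove the main theorem of \cite{mw}, with the same hypotheses and conclusion, using only the product rule, Hermite interpolation and Weyl's inequality.
\item[(ii)] We allow kinks at repeated singular values as well. It is remarked in \cite{mw} that the divergence exists in this case, but no formula is given.
\item[(iii)] We derive the $\df$ formulas of \cite{mw} from one identity, without smoothing the estimators. This part is logically independent of (i) and (ii).
\end{itemize}

Section~\ref{sec:div} states the divergence theorem and compares its proof with earlier work. Sections~\ref{sec:add} and~\ref{sec:reg} treat degrees of freedom, and Section~\ref{sec:con} concludes. The proofs are collected in the appendix; that of the main theorem is Appendix~\ref{pf:main}.

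\subsection{Notations}

Let $Y\in\R^{m\times n}$ with $m\ge n$. We write its SVD as $Y=U\diag(\sigma)V^\top=\sum_{i=1}^n\sigma_iu_iv_i^\top$, where $\sigma_1\ge\dots\ge\sigma_n\ge0$. For $f:[0,\infty)\to\R$ with $f(0)=0$, put
\[
S(Y;f)=\sum_{i=1}^nf(\sigma_i)u_iv_i^\top .
\]
This matrix does not depend on the choice of SVD, and it is linear in $f$. The directional derivative of $f$ is $f'(x;h)=\lim_{t\downarrow0}(f(x+th)-f(x))/t$. At $x=0$, both differentiability and directional differentiability mean that the right derivative $f'(0)$ exists. Let $E_{ab}$ be the $m\times n$ matrix with a one in position $(a,b)$ and zeros elsewhere. As in the proof in \cite{mw}, partial derivatives are taken from the right:
\[
\nabla\cdot S(Y;f)=\sum_{a=1}^m\sum_{b=1}^n\ \lim_{t\downarrow0}\frac{[S(Y+tE_{ab};f)-S(Y;f)]_{ab}}{t}.
\]
We use Weyl's inequality in the form $|\sigma_i(Y+H)-\sigma_i(Y)|\le\|H\|_F$; see \cite[Theorem 3.3.16]{hj}.

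\section{The Divergence of Matrix Valued Spectral Functions}\label{sec:div}

Fix $Y$. Let $s_1>\dots>s_K\ge0$ be its distinct singular values and $d_1,\dots,d_K$ their multiplicities. Given $f$, let $\D$ be the set of those $s_k$ at which $f$ is directionally differentiable but not differentiable. We call these points kinks, and note that $0\notin\D$. With the convention that \emph{$f'(s_k)$ is read as $0$ when $s_k\in\D$}, define
\begin{equation}\label{phi}
\begin{split}
\Phi(f)={}&\sum_{s_k>0}\left[\frac{d_k(d_k+1)}2f'(s_k)+\Big((m-n)d_k+\frac{d_k(d_k-1)}2\Big)\frac{f(s_k)}{s_k}\right]\\
&+d_K(m-n+d_K)f'(0)\one(s_K=0)+\sum_{k\ne l}d_kd_l\,\frac{s_kf(s_k)-s_lf(s_l)}{s_k^2-s_l^2}.
\end{split}
\end{equation}

\begin{theorem}[Mazumder and Weng \cite{mw}]\label{thm:main}
Let $f(0)=0$. Assume that $f$ is differentiable at each $s_k$ with $d_k>1$ and directionally differentiable at each $s_k$ with $d_k=1$. Then the divergence exists, and
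\begin{equation}\label{main}
\nabla\cdot S(Y;f)=\Phi(f)+\sum_{s_k\in\D}\kappa_k .
\end{equation}
Here, if $(u,v)$ is the pair of singular vectors belonging to $s_k$ and $w=uv^\top$,
\begin{equation}\label{kappa}
\kappa_k=\sum_{a,b}w_{ab}^2\big[f'(s_k;1)\one(w_{ab}>0)-f'(s_k;-1)\one(w_{ab}<0)\big].
\end{equation}
\end{theorem}

This is the theorem stated in the appendix of \cite{mw}. Corollary 1 of that paper is the case $\D=\emptyset$. In that case our proof also shows that $S(\cdot\,;f)$ is Fr\'echet differentiable at $Y$, so the partial derivatives are two-sided.

The proof rests on the observation that $\Phi(f)$ is a linear function of finitely many values and slopes of $f$. An odd polynomial can match all of them. For an odd monomial, $S(Y;f)$ is a product $YY^\top Y\cdots Y$, whose divergence can be read off in the standard coordinates, whatever the rank of $Y$ and the ties among its singular values. The remainder vanishes at every $s_k$. Hence the motion of the singular vectors, which is the main difficulty in differentiating an SVD, is multiplied by zero.

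Reduction to polynomials is a classical device. It is used to prove the Daleckii--Krein formula for Hermitian matrices \cite[Theorem V.3.3]{bhatia}, and subtraction of a polynomial that agrees with $f$ to first order on the spectrum appears, for example, in Bickel \cite{bickel}. The closest earlier work is that of Noferini \cite{noferini}, who develops polynomial interpolation for $S(Y;f)$ and its derivatives on the way to a rectangular Daleckii--Krein formula. The two trace identities that we use are familiar from the Schwinger--Dyson equations of random matrix theory. Our contribution is to apply these devices to the scalar identity \eqref{main} itself and to let the remainder carry the kinks. This removes the derivative formula, with its symmetric, antisymmetric and rectangular blocks, from the argument. We have not found this proof in the literature.

The same reasoning removes the restriction on multiplicities.

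\begin{proposition}\label{prop:rep}
Let $f(0)=0$, and assume only that $f$ is directionally differentiable at every $s_k$. For $s_k\in\D$, let $U_k$ and $V_k$ consist of the $d_k$ columns of $U$ and $V$ that belong to $s_k$, and let $\alpha_a,\beta_b\in\R^{d_k}$ be their rows, written as column vectors. Then \eqref{main} holds with
\[
\kappa_k=\sum_{a,b}\big[f'(s_k;1)(\lambda^+_{ab})^2-f'(s_k;-1)(\lambda^-_{ab})^2\big],
\qquad
\lambda^\pm_{ab}=\frac{\alpha_a^\top\beta_b\pm\|\alpha_a\|_2\|\beta_b\|_2}{2}.
\]
\end{proposition}

For $d_k=1$ this reduces to \eqref{kappa}. Existence of the directional derivatives is already known from \cite{shapiro,dsst}; the point of the proposition is the explicit value.

\section{Degrees of Freedom in the Additive Gaussian Model}\label{sec:add}

Now let
\begin{equation}\label{model}
Y=M^*+\mathcal E,\qquad \mathcal E_{ab}\overset{\text{iid}}{\sim}N(0,\tau^2).
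\end{equation}
The singular values are then distinct and positive almost surely, so we may define
\[
L_i=\frac{m-n}{\sigma_i}+\sum_{j\ne i}\frac{2\sigma_i}{\sigma_i^2-\sigma_j^2},
\qquad
\Delta(f)=\sum_{i=1}^n\big[f'(\sigma_i)+f(\sigma_i)L_i\big].
\]
Where $f$ is differentiable at the singular values, $\Delta(f)$ is the divergence given by Theorem~\ref{thm:main}. For a discontinuous estimator its mean may or may not equal $\df$. The following identity decides the matter. Call $g:[0,\infty)\to\R$ \emph{admissible} if it is the difference of two nondecreasing, right-continuous functions that vanish at $0$ and grow at most polynomially.

\begin{theorem}\label{thm:df}
Under \eqref{model}, each $\sigma_i$ has a density $\rho_i$ that is continuous on $(0,\infty)$. If $g_1,\dots,g_n$ are admissible and $G(Y)=\sum_ig_i(\sigma_i)u_iv_i^\top$, then
\begin{equation}\label{dfid}
\df(G)=\sum_{i=1}^n\left\{\int_{(0,\infty)}\rho_i\,dg_i+\E\big[g_i(\sigma_i)L_i\big]\right\},
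\end{equation}
and all the integrals converge absolutely.
\end{theorem}

The proof integrates by parts against the joint density of the singular values and vectors. This idea is borrowed from covariance estimation, where Sheena \cite{sheena} applied it to Wishart eigenvalues. Corrections to Stein's lemma for jumps are studied in other settings in \cite{tibshirani,mikkelsen}.

\subsection{Spectral regularized estimators}

Let $P_\theta\ge0$ be a penalty with $P_\theta(0)=0$, and let $s_\theta(x)$ minimize $\frac12(z-x)^2+P_\theta(z)$ over $z\ge0$. The associated estimator is $S_\theta(Y)=S(Y;s_\theta)$.

\begin{corollary}[{\cite[Corollaries 2--4]{mw}}]\label{cor:pen}
Assume \eqref{model}.
\begin{itemize}
\item[(a)] Let $P_\theta$ be continuous\footnote{Continuity at $0$ is implicit in \cite[Corollary 2]{mw}. Without it the rank penalty would satisfy the hypotheses.} on $[0,\infty)$ and differentiable on $(0,\infty)$, with
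\[
\phi_P:=\inf_{z>y>0}\frac{P_\theta'(z)-P_\theta'(y)}{z-y}>-1 .
\]
Then $\df(S_\theta)=\E\,\Delta(s_\theta)$.
\item[(b)] Let $P_\theta(z)=\theta z^q$ for $z>0$, where $\theta>0$ and $0\le q<1$. Put $z_*=[2(1-q)\theta]^{1/(2-q)}$ and $x_*=z_*+\theta qz_*^{q-1}$. Then
\[
\df(S_\theta)=\E\,\Delta(s_\theta)+z_*\sum_{i=1}^n\rho_i(x_*).
\]
\end{itemize}
\end{corollary}

The case $q=0$ is the rank penalty, for which $s_\theta$ is hard thresholding at $x_*=z_*=\sqrt{2\theta}$.

\subsection{Reduced rank estimators}

For $1\le R\le n$, let $C_R(Y)=\sum_{i\le R}\sigma_iu_iv_i^\top$.

\begin{corollary}[{\cite{hansen}, \cite[Corollary 5]{mw}}]\label{cor:rank}
Under \eqref{model},
\[
\df(C_R)=(m+n-R)R+2\,\E\sum_{i\le R<j}\frac{\sigma_j^2}{\sigma_i^2-\sigma_j^2}.
\]
\end{corollary}

The map $C_R$ is discontinuous at matrices with $\sigma_R=\sigma_{R+1}>0$. Hansen \cite{hansen} handles this by bounding the Hausdorff dimension of the set of ties, and Mazumder and Weng by Gaussian convolution. In the proof of Theorem~\ref{thm:df} the ties need no separate treatment, because the joint density vanishes there.

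\section{Degrees of Freedom in Multivariate Linear Regression}\label{sec:reg}

Let $Y=XM^*+\mathcal E$, with $\mathcal E$ as in \eqref{model} and a fixed design $X$ of rank $r\ge1$. Let $\hat Y$ be the least squares fit. The fitted values of the reduced rank and spectral regularized regression estimators of \cite{mw} are $C_R(\hat Y)$ and $S_\theta(\hat Y)$.

\begin{corollary}[{\cite[Corollaries 6--8]{mw}}]\label{cor:reg}
The degrees of freedom of these fits are given by Corollaries~\ref{cor:pen} and~\ref{cor:rank}, with $(m,n)$ replaced by $(\max(r,n),\min(r,n))$ and with $\sigma_i$ denoting the singular values of $\hat Y$. If $R\ge\min(r,n)$, the reduced rank fit has $\df=rn$.
\end{corollary}

\section{Conclusion}\label{sec:con}

The divergence formula for spectral functions is an identity about odd monomials, carried to general functions by interpolation. Ties and rank deficiency affect only how its terms are grouped, and each kink adds one explicit term. The degrees of freedom formulas follow from a one-dimensional integration by parts, in which a jump of the shrinkage function produces a density term and a tie produces none.

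\section{Appendix}

Appendix~\ref{pf:main} is the complete proof of the main theorem. Appendix~\ref{pf:rep} extends it to Proposition~\ref{prop:rep}. Appendices~\ref{pf:df} and~\ref{pf:cor} concern degrees of freedom.

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

\emph{Step 1: odd polynomials.} We show that $\nabla\cdot S(Y;f)=\Phi(f)$ when $f$ is an odd polynomial. By linearity we may take $f(x)=x^{2p+1}$, so that $S(Y;f)=(YY^\top)^pY$. By the product rule, its derivative in the direction $H$ is
\[
\sum_{j=0}^p(YY^\top)^j\,H\,(Y^\top Y)^{p-j}+\sum_{j=0}^{p-1}(YY^\top)^jY\,H^\top\,(YY^\top)^{p-1-j}Y .
\]
Take $H=E_{ab}$ and sum the $(a,b)$ entries. Since $[AE_{ab}B]_{ab}=A_{aa}B_{bb}$ and $[AE_{ab}^\top B]_{ab}=A_{ab}B_{ab}$, we get
\begin{align*}
\nabla\cdot S(Y;f)&=\sum_{j=0}^p\tr\big[(YY^\top)^j\big]\tr\big[(Y^\top Y)^{p-j}\big]+p\tr\big[(Y^\top Y)^p\big]\\
&=(m-n+p)\sum_kd_ks_k^{2p}+\sum_{k,l}d_kd_l\sum_{j=0}^ps_k^{2j}s_l^{2(p-j)} .
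\end{align*}
Here $0^0=1$, and the term $m-n$ comes from $\tr[(YY^\top)^0]=m$. For $k\ne l$ the geometric sum equals $(s_k^{2p+2}-s_l^{2p+2})/(s_k^2-s_l^2)$, which gives the last sum in \eqref{phi}. What is left for each $k$ is
\[
\big[(m-n+p)d_k+(p+1)d_k^2\big]s_k^{2p}
=\Big[\frac{d_k(d_k+1)}2(2p+1)+(m-n)d_k+\frac{d_k(d_k-1)}2\Big]s_k^{2p}.
\]
If $s_k>0$, this is the bracket in \eqref{phi}. If $s_k=0$, it is $d_k(m-n+d_k)\one(p=0)$, and $\one(p=0)=f'(0)$.

\medskip\noindent
\emph{Step 2: the remainder.} Now let $f$ be as in the theorem. By Hermite interpolation there is a polynomial $Q$ with
\[
Q(\pm s_k)=\pm f(s_k),\qquad Q'(\pm s_k)=f'(s_k)\qquad(1\le k\le K),
\]
where $f'(s_k)$ is again read as $0$ on $\D$. These conditions are consistent at $0$ because $f(0)=0$. The odd part of $Q$ satisfies them too, so we take $Q$ odd. Step 1 gives $\nabla\cdot S(Y;Q)=\Phi(Q)=\Phi(f)$.

It remains to treat $g=f-Q$. This function vanishes at every $s_k$, so $S(Y;g)=0$. If $Y+tH=\sum_i\tilde\sigma_i\tilde u_i\tilde v_i^\top$ is an SVD, the difference quotient is therefore
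\begin{equation}\label{quot}
\frac{S(Y+tH;g)-S(Y;g)}t=\sum_{i=1}^n\frac{g(\tilde\sigma_i)}t\,\tilde u_i\tilde v_i^\top .
\end{equation}
If $\sigma_i\notin\D$, then $g(\sigma_i)=g'(\sigma_i)=0$, and Weyl's inequality gives $g(\tilde\sigma_i)=o(t)$, uniformly for $\|H\|_F\le1$. So the $i$th term tends to zero. When $\D=\emptyset$, this completes the proof and shows Fr\'echet differentiability.

\medskip\noindent
\emph{Step 3: the kinks.} Let $\sigma_i=s\in\D$, and drop the index $i$. As $t\downarrow0$, every limit point of $(\tilde u,\tilde v)$ is a pair of unit singular vectors of $Y$ for $s$. Since $s$ is simple and positive, that pair is $\pm(u,v)$. Choosing the sign of $(\tilde u,\tilde v)$ so that $v^\top\tilde v\ge0$, we obtain $(\tilde u,\tilde v)\to(u,v)$.

Multiply $(Y+tH)\tilde v=\tilde\sigma\tilde u$ by $u^\top$, multiply $(Y+tH)^\top\tilde u=\tilde\sigma\tilde v$ by $v^\top$, and add. Using $Yv=su$ and $Y^\top u=sv$, we find
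\begin{equation}\label{pair}
(\tilde\sigma-s)(u^\top\tilde u+v^\top\tilde v)=t\,(u^\top H\tilde v+\tilde u^\top Hv).
\end{equation}
Hence $(\tilde\sigma-s)/t\to u^\top Hv$. Since $g(s)=Q'(s)=0$, we have $g(s+\delta)=f'(s;\delta)+o(|\delta|)$. The $i$th term of \eqref{quot} thus tends to $f'(s;u^\top Hv)\,uv^\top$. For $H=E_{ab}$, the $(a,b)$ entry of this limit is $w_{ab}f'(s;w_{ab})$. Summing over $a$ and $b$ gives \eqref{kappa}. \qed

\subsection{Proof of Proposition~\ref{prop:rep}}\label{pf:rep}

Only Step 3 changes. Fix $s=s_k\in\D$ and $H=E_{ab}$, and consider the $d_k$ indices $i$ with $\sigma_i=s$. By compactness and Weyl's inequality, any sequence $t\downarrow0$ has a subsequence along which all the $(\tilde u_i,\tilde v_i)$ converge and $(\tilde\sigma_i-s)/t\to\lambda_i$. The limits of $(\tilde u_i,\tilde v_i)$ are orthonormal singular pairs for $s>0$. They therefore have the form $(U_kx_i,V_kx_i)$, where the $x_i$ are an orthonormal basis of $\R^{d_k}$.

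Identity \eqref{pair} holds with $(u,v)=(U_kx,V_kx)$ for every $x\in\R^{d_k}$. Dividing it by $t$ and passing to the limit gives $Bx_i=\lambda_ix_i$, where $B=\frac12(\alpha_a\beta_b^\top+\beta_b\alpha_a^\top)$. So these indices contribute to the $(a,b)$ entry of \eqref{quot} the limit
\[
\sum_if'(s;\lambda_i)(\alpha_a^\top x_i)(\beta_b^\top x_i)=\sum_if'(s;\lambda_i)\,x_i^\top Bx_i=\sum_i\lambda_if'(s;\lambda_i).
\]
The matrix $B$ has rank at most two, with $\tr B=\lambda^+_{ab}+\lambda^-_{ab}$ and $\tr B^2=(\lambda^+_{ab})^2+(\lambda^-_{ab})^2$. Its nonzero eigenvalues are therefore the nonzero numbers among $\lambda_{ab}^+\ge0\ge\lambda_{ab}^-$. The limit equals $f'(s;1)(\lambda_{ab}^+)^2-f'(s;-1)(\lambda_{ab}^-)^2$, whatever the subsequence. \qed

\subsection{Proof of Theorem~\ref{thm:df}}\label{pf:df}

We use the classical change of variables for the SVD \cite{james,er}. There is a constant $c>0$ such that, for every measurable $F\ge0$,
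\[
\int F(Y)\,dY=c\iiint F(U\diag(\sigma)V^\top)\,J(\sigma)\,d\sigma\,dU\,dV,
\qquad
J(\sigma)=\prod_i\sigma_i^{m-n}\prod_{i<j}(\sigma_i^2-\sigma_j^2).
\]
Here $\sigma_1>\dots>\sigma_n>0$, and $dU$ and $dV$ are the invariant probability measures on the $m\times n$ and $n\times n$ matrices with orthonormal columns.

Let $\varphi$ be the density of $Y$. We may then take $(U,\sigma,V)$ to have density $\rho=cJ(\sigma)\varphi(U\diag(\sigma)V^\top)$. With $Z_i=u_i^\top(Y-M^*)v_i/\tau^2$, differentiation gives
\[
\partial\rho/\partial\sigma_i=\rho\,(L_i-Z_i).
\]
The function $JL_i=\partial J/\partial\sigma_i$ is a polynomial, and $\varphi$ has Gaussian decay. Hence $(|L_i|+|Z_i|)(1+\sigma_i)^C$ has finite mean for every $C$, which justifies each use of Fubini's theorem below.

Fix all variables except $\sigma_i$, and set $\rho=0$ where the ordering of $\sigma$ fails. Because $J$ vanishes at ties, $\rho$ is a continuous, piecewise smooth function of $\sigma_i\in(0,\infty)$, and it tends to zero at infinity. Its value at $x>0$ is thus $\int_x^\infty\rho\,(Z_i-L_i)\,d\sigma_i$. Integrating out the other variables, we obtain the marginal density
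\[
\rho_i(x)=\E\big[\one(\sigma_i\ge x)(Z_i-L_i)\big],
\]
which is continuous by dominated convergence. Integrating against $dg_i(x)$ over $(0,\infty)$ gives
\[
\int\rho_i\,dg_i=\E\big[g_i(\sigma_i)(Z_i-L_i)\big].
\]
By definition $\df(G)=\sum_i\E[g_i(\sigma_i)Z_i]$, so summing over $i$ proves \eqref{dfid}. \qed

\subsection{Proof of Corollaries~\ref{cor:pen}, \ref{cor:rank} and~\ref{cor:reg}}\label{pf:cor}

\emph{Corollary~\ref{cor:pen}(a).} The function $z^2/2+P_\theta(z)$ is $(1+\phi_P)$-strongly convex on $[0,\infty)$. So $s_\theta$ is Lipschitz with constant $1/(1+\phi_P)$, and $s_\theta(0)=0$. Apply \eqref{dfid} with $g_i=s_\theta$, for which $\int\rho_i\,dg_i=\E\,s_\theta'(\sigma_i)$.

\medskip\noindent
\emph{Corollary~\ref{cor:pen}(b).} We first recall the shape of $s_\theta$, which is known \cite{zheng}. A point $z>0$ has a smaller objective than $0$ exactly when $x>z/2+\theta z^{q-1}$. The right side has minimum $x_*$, attained at $z_*$, so $s_\theta=0$ on $[0,x_*)$. For $x>x_*$, the minimizer solves $\psi(z):=z+\theta qz^{q-1}=x$ with $\psi'(z)\ge0$. The function $\psi$ is convex, $\psi(z_*)=x_*$, and $\psi'\ge1-q/2$ on $[z_*,\infty)$. The minimizer is therefore the unique root in $(z_*,\infty)$, and it is Lipschitz in $x$.

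Thus $s_\theta$ is a Lipschitz function plus a jump of size $z_*$ at $x_*$. Its value at $x_*$ does not affect $\df$, so we take it right-continuous. Then $\int\rho_i\,ds_\theta=\E\,s_\theta'(\sigma_i)+z_*\rho_i(x_*)$, and \eqref{dfid} gives the claim.

\medskip\noindent
\emph{Corollary~\ref{cor:rank}.} Take $g_i(x)=x\,\one(i\le R)$. Then \eqref{dfid} reads
\[
\df(C_R)=R+(m-n)R+\E\sum_{i\le R}\sum_{j\ne i}\frac{2\sigma_i^2}{\sigma_i^2-\sigma_j^2}.
\]
The terms with $j\le R$ add up in pairs to $R(R-1)$. Each of the other $R(n-R)$ terms equals $2+2\sigma_j^2/(\sigma_i^2-\sigma_j^2)$. The constants total $(m+n-R)R$.

\medskip\noindent
\emph{Corollary~\ref{cor:reg}.} Let the columns of $W\in\R^{m\times r}$ be an orthonormal basis of the column space of $X$. The $r\times n$ matrix $W^\top Y$ follows model \eqref{model} with noise $W^\top\mathcal E$, and it has the same nonzero singular values as $\hat Y=WW^\top Y$. For $G=S_\theta$ or $G=C_R$ we have $G(\hat Y)=WG(W^\top Y)$, and hence $\langle G(\hat Y),\mathcal E\rangle=\langle G(W^\top Y),W^\top\mathcal E\rangle$. Apply the preceding corollaries to $W^\top Y$, or to its transpose if $r<n$. When $R\ge\min(r,n)$, the map $C_R$ is the identity on $\R^{r\times n}$, so $\df=rn$. \qed

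\end{document}
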